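\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hb}{\hbar}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\FL}{\mathfrak L_\hbar}
\newcommand{\N}{\mathsf N}
\newcommand{\Wig}{\mathbf{Wig}^\hbar}
\newcommand{\Weyl}{\mathbf{Weyl}^\hbar}
\newcommand{\tF}{\widetilde F}
\newcommand{\tg}{\widetilde\gamma}

\title[Semi-classical scattering for every inverse power law]{Uniform dispersion and semi-classical limit of scattering states for the Hartree equation with every inverse power law}
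\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of the three-dimensional Hartree equation for density matrices, for all interactions $\pm|x|^{-a}$ with $0<a<3$ and for the contact interaction $\pm\delta$. The density decays at the free rate $t^{-3}$, under a smallness condition and with constants independent of $\hbar$ (Theorems \ref{A} and \ref{B}). For $a<2$ this requires no regularity of the data. The solutions scatter, after a phase correction when $a\le1$. For well-prepared data, their profiles stay within $O(\hbar^2)$ of the Vlasov profiles for all times, and the same holds for the scattering states (Theorem \ref{C}). For inverse power laws, such results were known when $1<a<\frac53$. We also obtain small-data scattering in Sobolev spaces for the Vlasov--Benney equation.
\end{abstract}

\maketitle

\section{Introduction}

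Near the vacuum, the Hartree equation and its classical limit, the Vlasov equation, are both governed by dispersion. One would like to know whether the limits $t\to\infty$ and $\hb\to0$ commute. Hadama and Hong \cite{HH1,HH2} showed that they do for the interactions $\pm|x|^{-a}$ with $1<a<\frac53$. We remove both restrictions on the exponent.

\subsection{Nonlinear Hartree equation}
We consider
\begin{equation}\label{NLH}
i\hb\partial_t\gamma^\hb=\Big[-\frac{\hb^2}2\Delta+\Phi^\hb,\gamma^\hb\Big],\qquad \Phi^\hb=w*\rho^\hb,\qquad \rho^\hb(t,x)=(2\pi\hb)^3\gamma^\hb(t,x,x),
\end{equation}
where $\gamma^\hb(t)$ is a self-adjoint operator on $L^2(\R^3)$. For fixed $\hb$, small-data scattering for short-range $w$ is proved in \cite{PS}, and modified scattering for the Coulomb potential in \cite{NY}. For the scalar equation with longer range interactions, see \cite{GV,HX}. These works do not track the dependence on $\hb$.

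\subsection{Vlasov equation}
The classical model is
\begin{equation}\label{Vl}
\partial_tf+p\cdot\na_qf-\na(w*\rho_f)\cdot\na_pf=0,\qquad\rho_f=\int f\,dp.
\end{equation}
For the Coulomb potential, small solutions are global \cite{BD} and exhibit modified scattering \cite{CK,FOPW}. The exponents $0<a<1$ are treated in \cite{HP,HX}. When $a>2$, the force is less regular than the density, and even the local theory is delicate \cite{CJ,Ch}. For $w=\delta$, \eqref{Vl} is the Vlasov--Benney equation. It is ill-posed in Sobolev spaces in general \cite{HKN}, and locally well-posed under a Penrose condition \cite{HKR1}.

\subsection{Semi-classical limit}
On bounded time intervals, the passage from \eqref{NLH} to \eqref{Vl} goes back to Lions and Paul \cite{LP}. Strong convergence for the Coulomb potential is proved in \cite{LS,CLS}. Han-Kwan and Rousset \cite{HKR2} treat the contact interaction for short times.

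For large times, Lafleche \cite{La} obtained $\hb$-uniform decay for concentrated data and for a class of potentials allowing a Coulomb singularity. For $1<a<\frac53$, Hadama and Hong \cite{HH1} proved uniform decay without regularity assumptions, and weak convergence of the scattering states. In \cite{HH2} they proved, for regular data and the same exponents, uniform scattering and strong convergence with error $O(\hb^2)$. Hadama \cite{Ha} proved uniform decay for a smooth long-range interaction. Smith \cite{Sm} proved uniform-in-time convergence near homogeneous states for regular integrable interactions.

\subsection{Basic notations}\label{notation}
Implicit constants are independent of $\hb$ and of time, unless indicated otherwise.

\subsubsection{Operators}
We put $\|\gamma\|_{\FL^r}=(2\pi\hb)^{3/r}\|\gamma\|_{\mathfrak S^r}$, where $\mathfrak S^r$ is the Schatten class, and
$$P=-i\hb\na,\qquad \N=1+|x|^2+|P|^2,\qquad \mathcal U^\hb(t)=e^{it\hb\Delta/2}.$$
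Using creation and annihilation operators, one sees that $\|\N^{n/2}\phi\|_{L^2}$ is comparable to the sum of the norms $\|Z\phi\|_{L^2}$ over all products $Z$ of at most $n$ components of $(x,P)$. The Wigner transform
$$\Wig[\gamma](q,p)=\int\gamma(q+\tfrac y2,q-\tfrac y2)e^{-iy\cdot p/\hb}dy$$
is unitary from $\FL^2$ to $L^2(\R^6)$. Its inverse is $\Weyl$.

\subsubsection{The Wigner equation}
We write $z=(q,p)$, denote the dual variable by $\xi=(k,\eta)$, and set $\hat f(\xi)=\int e^{-iz\cdot\xi}f\,dz$. Multiplication of an operator by $V(x)$ on the left ($+$) or right ($-$) acts on its Wigner transform as $\mathsf M^\pm[V]$, where
$$\widehat{\mathsf M^\pm[V]f}(k,\eta)=(2\pi)^{-3}\int\hat V(l)\,e^{\mp i\hb l\cdot\eta/2}\hat f(k-l,\eta)\,dl .$$
Put $\Theta_\hb=\frac i\hb(\mathsf M^+-\mathsf M^-)$ and $\mathcal C_\hb=\frac12(\mathsf M^++\mathsf M^-)$. For these operators the exponential is replaced by
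$$\omega_\hb(l,\eta)=\tfrac2\hb\sin\tfrac{\hb l\cdot\eta}2\qquad\text{and}\qquad\cos\tfrac{\hb l\cdot\eta}2,$$
respectively. We set $\omega_0=l\cdot\eta$, so that $\Theta_0[V]=-\na V\cdot\na_p$. The equation
\begin{equation}\label{W}
\partial_tf^\hb+p\cdot\na_qf^\hb+\Theta_\hb[w*\rho_{f^\hb}]f^\hb=0
\end{equation}
is \eqref{NLH} for $f^\hb=\Wig[\gamma^\hb]$ when $\hb>0$, and it is \eqref{Vl} when $\hb=0$.

\subsubsection{Weighted Sobolev norms}
Left and right multiplication by $x$ and $P$ correspond to
$$q^\pm=q\pm\tfrac{i\hb}2\na_p,\qquad p^\pm=p\mp\tfrac{i\hb}2\na_q .$$
A \emph{word} is an operator $\Gamma=\Gamma^+\Gamma^-$, where $\Gamma^\pm$ is a product of at most two components of $(q^\pm,p^\pm)$. The factors $\Gamma^+$ and $\Gamma^-$ commute. For $\hb\in[0,1]$ and $s\ge0$, the space $\mathcal H^s_\hb$ is defined by the norm
$$\|f\|_{s,\hb}^2=\sum_\Gamma\|\jb\xi^s\widehat{\Gamma f}\|_{L^2}^2 .$$
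We write $\|f\|_s$ when $\hb$ is fixed. Then
\begin{equation}\label{norms}
\|f\|_{0,\hb}\sim\|\N\,\Weyl[f]\,\N\|_{\FL^2},\qquad\|f\|_{s,0}\sim\|\jb z^4f\|_{H^s},\qquad\|f\|_{s,\hb}\ls\|f\|_{s+4,0}.
\end{equation}
The eigenvalues of $\N$ are $1+\hb(2n_1+2n_2+2n_3+3)$, so $\|\N^{-1}\|_{\FL^4}\ls1$. By H\"older's inequality,
\begin{equation}\label{trace}
\|\rho_f\|_{L^1}\le\|\Weyl[f]\|_{\FL^1}\ls\|f\|_{0,\hb}.
\end{equation}
For $\hb=0$, the bound on $\rho_f$ follows from the Cauchy--Schwarz inequality. A linear symplectic change of variables replaces the components of $(q^\pm,p^\pm)$ by linear combinations of them. Hence it preserves all these norms, and the norms $\|\N^{n/2}\gamma\N^{n/2}\|_{\FL^r}$, up to constants.

\section{Main results}

The interaction is
\begin{equation}\label{w}
w=\pm|x|^{-a}\ \text{ with }0<a<3,\qquad\text{or}\qquad w=\pm\delta,\ \text{ in which case we put }a=3 .
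\end{equation}
Thus $\hat w=c|k|^{a-3}$. For $a\ge3$ the function $|x|^{-a}$ is not locally integrable, so \eqref{w} contains every inverse power law for which the models make sense. We put
$$\beta=2-a\quad(a>1),\qquad\beta=1-a\quad(a<1),$$
and for $a=1$ we fix any $\beta\in(0,1)$. We consider $t\ge0$; negative times follow by time reversal.

To describe the asymptotics, split $w=w_1+w_2$. If $a>1$, take $w_2=0$. If $a\le1$, take $\hat w_2=\chi\hat w$, where $\chi\in C_c^\infty$ is a fixed radial cutoff equal to $1$ on the unit ball. Given a solution of \eqref{W}, let $\Sigma^\hb$ solve
\begin{equation}\label{HJ}
\partial_t\Sigma^\hb+\frac x{1+t}\cdot\na\Sigma^\hb+\frac12|\na\Sigma^\hb|^2+w_2*\rho^\hb=0,\qquad\Sigma^\hb(0)=0 .
\end{equation}
The \emph{profile} of the solution is
\begin{align*}
g^\hb(t)&=\Wig\big[\mathcal U^\hb(t)^*e^{-i\Sigma^\hb/\hb}\gamma^\hb(t)e^{i\Sigma^\hb/\hb}\,\mathcal U^\hb(t)\big]\qquad(\hb>0),\\
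g^0(t,q,p)&=f^0\big(t,\,q+tp,\,p+\na\Sigma^0(t,q+tp)\big).
\end{align*}
For $a>1$ we have $\Sigma^\hb=0$, and convergence of the profile is ordinary scattering.

\subsection{Uniform dispersion estimates for the nonlinear Hartree equation}

The first theorem needs no regularity and includes the long-range case.

\begin{theorem}[Uniform bounds for rough data]\label{A}
Let $0<a<2$ and let $m\ge9/\beta$ be an integer. There is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$ and $\hb\in(0,1]$. If
\begin{equation}\label{hypA}
\gamma_0^\hb\ge0,\qquad\|\N^{m/2}\gamma^\hb_0\N^{m/2}\|_{\FL^1}+\|\N\gamma_0^\hb\N\|_{\FL^\infty}\le\ep,
\end{equation}
then the solution of \eqref{NLH} and the phase $\Sigma^\hb$ are global. For $1\le r\le\infty$,
\begin{equation}\label{decay}
\|\rho^\hb(t)\|_{L^r}\ls\ep\jb t^{-3(1-\frac1r)},\qquad\|\na\Phi^\hb(t)\|_{L^\infty}\ls\ep\jb t^{-1-a},
\end{equation}
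and $\|\N\,\Weyl[g^\hb(t)]\,\N\|_{\FL^r}\ls\ep$. Moreover, there is $g_+^\hb$ such that
$$\|\Weyl[g^\hb(t)-g^\hb_+]\|_{\FL^1}\ls\ep^2\hb^{-1}\jb t^{\beta-1}.$$
\end{theorem}

For $a\ge2$, a bounded density does not give a bounded force, since $\na w*\mathbf 1_{|x|\le1}\notin L^\infty$. With finite Sobolev regularity we reach the whole short range.

\begin{theorem}[Uniform bounds and uniform scattering]\label{B}
Let $1<a\le3$ and $s\ge5$. There is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$ and $\hb\in[0,1]$. If $f_0^\hb$ is real and $\|f_0^\hb\|_{s,\hb}\le\ep$, then \eqref{W} has a unique solution in $L^\infty_{\rm loc}([0,\infty);\mathcal H_\hb^s)$. It satisfies \eqref{decay}, and there is $g^\hb_+$ such that
$$\|g^\hb(t)\|_{s,\hb}\ls\ep,\qquad\|g^\hb(t)-g^\hb_+\|_{s-1,\hb}\ls\ep^2\jb t^{1-a}.$$
\end{theorem}

\begin{remark}
$(i)$ The decay of the density is sharp for nonzero nonnegative data. Indeed, mass is conserved, and the weighted bounds keep half of it in a ball of radius $O(t)$.

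$(ii)$ We have not optimized $m$ or $s$. Condition \eqref{hypA} asks for more moments and more integrability than \cite{HH1}. Thus for $1<a<\frac53$ our theorems do not contain those of \cite{HH1,HH2}; the gain is in the range of $a$.
\end{remark}

\subsection{Semi-classical limit of quantum scattering states}

\begin{theorem}[Semi-classical limit, uniformly in time]\label{C}
Let $w$ be any of the interactions \eqref{w}, and let $R\ge1$. There is $\ep_0>0$ such that the following holds for $0<\ep\le\ep_0$ and $\hb\in(0,1]$. Let $f_0^\hb=\Wig[\gamma_0^\hb]$ and $f_0$ be real, and assume one of the following.
\begin{enumerate}
\item[(A)] $0<a<2$, $\gamma_0^\hb$ satisfies \eqref{hypA} with $m=\lceil9/\beta\rceil$, $f_0$ is supported in $\{|z|\le R\}$, and $\|f_0\|_{H^9}\le\ep$.
\item[(B)] $1<a\le3$ and $\|f_0^\hb\|_{5,\hb}+\|f_0\|_{9,0}\le\ep$.
\end{enumerate}
Put $\mathfrak e=\|f_0^\hb-f_0\|_{0,\hb}+\ep^2\hb^2$. Then the Vlasov solution with datum $f_0$ is global, its profile $g^0(t)$ converges in $L^2$ to some $g^0_+$, and
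\begin{gather}
\sup_{t\ge0}\|g^\hb(t)-g^0(t)\|_{0,\hb}+\|g^\hb_+-g^0_+\|_{0,\hb}\ls\mathfrak e,\label{lim1}\\
\|\rho^\hb(t)-\rho^0(t)\|_{L^1}+\jb t^{3/2}\|\rho^\hb(t)-\rho^0(t)\|_{L^2}\ls\mathfrak e.\label{lim2}
\end{gather}
In case {\rm(A)} we also have
\begin{equation}\label{lim3}
\|g^\hb(t)-g_+^\hb\|_{L^2}\ls\ep\,(\ep+\mathfrak e/\hb)\,\jb t^{\beta-1}.
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ By \eqref{norms} and \eqref{trace}, estimate \eqref{lim1} controls both the Hilbert--Schmidt and the trace norm. By \eqref{lim3}, modified scattering is uniform in $\hb$ whenever $\mathfrak e=O(\hb)$.

$(ii)$ Take $f_0=\varphi^2$ and $\gamma^\hb_0=(\Weyl[\varphi])^2$, with $\varphi\in C_c^\infty$ real and small. By the Weyl calculus these data are admissible for every $a$, and $\mathfrak e=O(\hb^2)$.

$(iii)$ For $a\le1$, the phase is defined implicitly by \eqref{HJ}, and the classical datum is compactly supported. We do not remove the latter assumption.
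\end{remark}

\subsection{New scattering result for the Vlasov equation}
Taking $\hb=0$ in Theorem \ref{B} gives global existence, uniqueness and scattering whenever $\|\jb z^4f_0\|_{H^5}$ is small. This covers the exponents $2<a<3$ and the Vlasov--Benney equation, with either sign. To our knowledge, these cases are new even classically.

\subsection{Method and organization of this paper}
A pseudo-conformal change of variables, used for Vlasov--Poisson in \cite{FOPW}, reduces the problem to a bounded time interval. There we use two mechanisms.

For $a<2$, we remove the long-range potential by a Hamilton--Jacobi phase, in the spirit of \cite{GV,HX}. We then propagate moments of the corrected state, using kinetic interpolation as in \cite{LP,La}. The density is finally bounded through weighted estimates for the propagator, as in \cite{HH1,Ha}.

For $a>2$, the nonlinearity loses up to one derivative. A variant of the averaging multiplier of Jabin, Lin and Tadmor \cite{JLT} gains half a derivative on the density and another half on the source term. We show that this gain is compatible with the quantum force term, uniformly in $\hb$. The loss is then absorbed for small data, much as local smoothing is used in \cite{KPV}. Weights of the type $p^\pm$ also appear in \cite{HKR2}.

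Section \ref{s3} contains the linear estimates, and Section \ref{s4} proves Theorems \ref{A} and \ref{B}. Section \ref{s5} compares the quantum and classical generators, and Section \ref{s6} proves Theorem \ref{C}.

\section{Key uniform estimates for linear flows}\label{s3}

\subsection{Compactification of time}
Put $\la=1+t$ and $\tau=t/(1+t)\in[0,1)$. Then $d\la=\la^2d\tau$, so
\begin{equation}\label{int}
\int_\tau^1\la^\beta d\tau'\ls\la^{\beta-1}\quad(\beta<1),\qquad\int_0^\tau\la^{1+\beta}d\tau'\ls\la^\beta\quad(\beta>0).
\end{equation}
Given a solution $f$ of \eqref{W}, set $F(\tau,q,p)=f(t,\la q,q+p/\la)$. For $\hb>0$, this amounts to conjugating $\gamma^\hb$ by the unitary map
$$\phi\mapsto\la^{-3/2}e^{i|x|^2/(2\hb\la)}\phi(x/\la).$$
The pseudo-conformal symmetry of the free equation gives
\begin{equation}\label{F}
\partial_\tau F+p\cdot\na_qF+\Theta_\hb[V]F=0,\qquad V=w^\la*\rho_F,\qquad w^\la=\la^2w(\la\,\cdot),
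\end{equation}
together with
\begin{equation}\label{back}
\rho_f(t,x)=\la^{-3}\rho_F(\tau,x/\la),\qquad\Phi(t,x)=\la^{-2}V(\tau,x/\la).
\end{equation}

Let $V_i=w_i^\la*\rho_F$, $S(\tau,q)=\Sigma(t,\la q)$ and $u=\na S$. Then \eqref{HJ} becomes
\begin{equation}\label{S}
\partial_\tau S+\tfrac12|\na S|^2+V_2=0,\quad S(0)=0,\qquad\text{so that}\qquad\partial_\tau u+u\cdot\na u=-\na V_2 .
\end{equation}
For $\hb>0$, put $\tg=e^{-iS/\hb}\Weyl[F]e^{iS/\hb}$ and $\tF=\Wig[\tg]$. For $\hb=0$, put $\tF=F(\tau,q,p+u)$. In both cases $\rho_{\tF}=\rho_F$. The operator $\tg$ evolves under the Hamiltonian
$$H=\tfrac12|P|^2+\tfrac12(u\cdot P+P\cdot u)+V_1 .$$
Equivalently, and also for $\hb=0$,
\begin{gather}
\partial_\tau\tF+p\cdot\na_q\tF+\mathcal L_\hb[u,V_1]\tF=0,\label{tF}\\
\mathcal L_\hb[u,V]G=\Theta_\hb[V]G+\sum_j\big(\Theta_\hb[u_j](p_jG)+\mathcal C_\hb[u_j]\partial_{q_j}G\big)+\mathcal C_\hb[\operatorname{div}u]G.\notag
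\end{gather}
The profile is given by $g(t,q,q+p)=\tF(\tau,q+\tau p,p)$. The linear maps involved are symplectic and uniformly bounded. Hence $g(t)$ and $\tF(\tau)$ have comparable norms, and
\begin{equation}\label{cauchy}
\|g(t_2)-g(t_1)\|\ls\int_{\tau_1}^{\tau_2}\|\mathcal L_\hb[u,V_1]\tF\|\,d\tau
\end{equation}
in $L^2$, in $\mathcal H^s_\hb$, and in the trace norm of the Weyl quantization.

Suppose now that $0<a<2$, so that $0<\beta<1$. Then
\begin{equation}\label{ker}
\begin{aligned}
\la^{-\beta}|w_1^\la|+\la^{-1-\beta}|\na w_2^\la|&\ls|x|^{\beta-2},\\
\la^{-\beta}|\na w_1^\la|+\la^{-1-\beta}|\na^2w_2^\la|&\ls|x|^{\beta-3},\\
\la^{-\beta}|k||\widehat{w_1^\la}|+\la^{-1-\beta}|k|^2|\widehat{w_2^\la}|&\ls|k|^{-\beta}.
\end{aligned}
\end{equation}
By scaling it suffices to check this for $\la=1$. For $a>1$ it is immediate. For $a\le1$ it follows from $1-a\le\beta<1$ and the standard bounds
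$$|\na^jw_1|\ls|x|^{-a-j}\jb x^{-3},\qquad|\na^jw_2|\ls\jb x^{-a-j}.$$

\subsection{The phase-corrected flow}
Let $0<\beta<1$, $m\ge9/\beta$ and $\kappa=2m+4$. With the convention $\kappa/0=\infty$, define
$$\|B\|_Y=\sum_{j=0}^m\|(\hb\na)^jB\|_{L^{\kappa/j}}+\sum_{j=0}^2\|(\hb\na)^jB\|_{L^\infty}.$$
In the application $V_2$ is band-limited, with $V_2\in C_b^\infty$, $\na V_2\in L^6$ and $\na^2V_2\in H^\infty$, continuously in time. The method of characteristics then gives a solution of \eqref{S} with the same properties. It persists as long as $\na u$ is bounded. Also $V_1\in C_\tau W^{2,\infty}$, so the unitary propagator $\mathcal V(\tau,\tau')$ of $H$ preserves the domain of $\N$. We assume these qualitative properties in the next statement.

\begin{proposition}[Weighted bound for the corrected flow]\label{flow}
Let $\theta>0$ be sufficiently small, and suppose that on $[0,T)\subset[0,1)$
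$$\|V_1\|_{L^\infty}+\|\na V_1\|_Y\le\theta\la^\beta,\qquad\|\na V_2\|_{L^\infty}+\|\na^2V_2\|_Y\le\theta\la^{1+\beta}.$$
Then $S$ exists on $[0,T)$, and there
$$\|u\|_{L^\infty}+\|\na u\|_Y\ls\theta\la^\beta,\qquad\|\N\mathcal V(\tau,\tau')\N^{-1}\|_{\FL^\infty}\ls1 .$$
\end{proposition}

\begin{proof}
The matrix $B=\na u$ solves $\partial_\tau B+u\cdot\na B+B^2=-\na^2V_2$ with $B(0)=0$. Apply $(\hb\na)^j$. Both the commutator with $u\cdot\na$ and the derivative of $B^2$ are sums of products $(\hb\na)^iB\,(\hb\na)^{j-i}B$. H\"older's inequality and the $L^r$ estimate for transport equations give
$$\|B(\tau)\|_Y\ls\int_0^\tau\big(\|B\|_Y^2+\theta\la^{1+\beta}\big)d\tau'.$$
As long as $\|B\|_Y\le\la^\beta$, Gronwall's lemma and \eqref{int} yield $\|B\|_Y\ls\theta\la^\beta$. For small $\theta$, this bound therefore holds on $[0,T)$. Integrating \eqref{S} along characteristics gives the bound on $u$.

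Next,
$$\tfrac i\hb[H,x_j]=P_j+u_j,\qquad\tfrac i\hb[H,P_j]=-\partial_ju\cdot P+\tfrac{i\hb}2\partial_j\operatorname{div}u-\partial_jV_1 .$$
Each has the form $c\cdot P+d$, where $c$, $d$, $\hb\na c$ and $\hb\na d$ are $O(\la^\beta)$ in $L^\infty$. Hence $\hb^{-1}\|[H,Z]\phi\|_{L^2}\ls\la^\beta\|\N\phi\|_{L^2}$ for every product $Z$ of at most two components of $(x,P)$. Duhamel's formula, unitarity and Gronwall's lemma conclude the proof.
\end{proof}

\subsection{Smoothing estimates for the Wigner flow}
Fix $\hb\in[0,1]$. For a function $G$ on $\R^6$ and a real potential $V$, write
$$\mathsf G=\sum_\Gamma|\widehat{\Gamma G}|,\qquad\mathsf v(l)=|l|\jb{\hb l}|\hat V(l)|,\qquad[V]_\sigma=\|\jb l^\sigma\mathsf v\|_{L^2}.$$
The symbols $\mathsf F$ and $\mathsf W$ are defined in the same way from $F$ and $W$. The smoothing norm is
$$\tn G_\sigma^2=\sum_\Gamma\int\jb\xi^{2\sigma}\Big(1+\frac{\jb\xi}{\jb\eta^3}\Big)|\widehat{\Gamma G}|^2d\xi .$$

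\begin{lemma}[Density estimates]\label{dens}
For $\sigma\ge0$,
$$\|\jb{\hb\na}^2\rho_G\|_{H^\sigma}\ls\|G\|_\sigma,\qquad\|\jb{\hb\na}^2\rho_G\|_{H^{\sigma+1/2}}\ls\tn G_\sigma .$$
\end{lemma}

\begin{proof}
Fix $k$ and a smooth cutoff $\zeta(\eta)$ supported in the unit ball, with $\zeta(0)=1$. Let $v(p)$ be the inverse Fourier transform of $\zeta\hat G(k,\cdot)$, so that $\hat\rho_G(k)=\int v\,dp$. On the Fourier side $p^\pm=i\na_\eta\pm\hb k/2$. The Leibniz rule therefore gives
$$\big\|\jb{p+\tfrac{\hb k}2}^2\jb{p-\tfrac{\hb k}2}^2v\big\|_{L^2_p}\ls\|\mathsf G(k,\cdot)\|_{L^2(|\eta|\le1)} .$$
We have $\jb{\hb k}^2\ls\jb{p+\frac{\hb k}2}^2+\jb{p-\frac{\hb k}2}^2$ and $\jb p^{-2}\in L^2$. By the Cauchy--Schwarz inequality,
$$\jb{\hb k}^2|\hat\rho_G(k)|\ls\|\mathsf G(k,\cdot)\|_{L^2(|\eta|\le1)}.$$
Both claims follow by integrating in $k$.
\end{proof}

We now introduce the multiplier and the associated energy:
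$$b(\xi)=\frac{k\cdot\eta}{\jb\xi\jb\eta},\qquad\mu_\sigma=\jb\xi^{2\sigma}(2+b),\qquad(G,W)_\sigma=\sum_\Gamma\int\mu_\sigma\widehat{\Gamma G}\,\overline{\widehat{\Gamma W}}\,d\xi .$$
Since $|b|\le1$, we have $(G,G)_\sigma\sim\|G\|_\sigma^2$. Also $|\na_k\mu_\sigma|\ls\jb\xi^{2\sigma-1}$.

\begin{proposition}[Smoothing for the free flow]\label{smooth}
Let $\partial_\tau G+p\cdot\na_qG=\mathcal R$ with $G(0)\in\mathcal H^\sigma_\hb$ and $\mathcal R\in L^1_\tau\mathcal H^\sigma_\hb$. Then, in integrated form,
$$\frac d{d\tau}(G,G)_\sigma+\tn G_\sigma^2\le C\|G\|_\sigma^2+2\operatorname{Re}(\mathcal R,G)_\sigma .$$
\end{proposition}

\begin{proof}
We have $[p\cdot\na_q,q^\pm]=p^\pm$ and $[p\cdot\na_q,p^\pm]=0$. So commuting a word with $p\cdot\na_q$ produces words, which contribute $O(\|G\|_\sigma^2)$. On the Fourier side $p\cdot\na_q=-k\cdot\na_\eta$, and the transport term contributes $-\int(k\cdot\na_\eta\mu_\sigma)|\widehat{\Gamma G}|^2d\xi$. Now $|k\cdot\na_\eta\jb\xi^{2\sigma}|\ls\jb\xi^{2\sigma}$, while
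$$k\cdot\na_\eta b=\frac{|k|^2\jb\eta^2-(k\cdot\eta)^2}{\jb\xi\jb\eta^3}-\frac{(k\cdot\eta)^2}{\jb\xi^3\jb\eta}\ge\frac{|k|^2}{\jb\xi\jb\eta^3}-1\ge\frac{\jb\xi}{\jb\eta^3}-2 .$$
This proves the inequality. To justify the computation, integrate along the lines $(k,\eta-\tau k)$ issued from a bounded set, and let this set increase to $\R^6$.
\end{proof}

We turn to the force term. The operators $q^\pm$ commute with $\mathsf M^+[V]$ and $\mathsf M^-[V]$, and
$$[p^\pm,\mathsf M^\mp[V]]=0,\qquad[p^\pm,\mathsf M^\pm[V]]=\mp i\hb\,\mathsf M^\pm[\na V],\qquad[p^\pm,\Theta_\hb[V]]=\mathsf M^\pm[\na V].$$
Let $*$ denote convolution in $k$. Since $|\omega_\hb|\le|l||\eta|$, every word satisfies the pointwise bounds
\begin{equation}\label{pt}
\begin{gathered}
\big|([\Gamma,\Theta_\hb[V]]G)^\wedge\big|\ls\mathsf v*\mathsf G,\qquad\big|(\Gamma\Theta_\hb[V]G)^\wedge\big|\ls\jb\eta\,\mathsf v*\mathsf G,\\
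\big|(\Gamma\mathsf M^\pm[V]G)^\wedge\big|\ls\big(\jb{\hb l}^2|\hat V|\big)*\mathsf G .
\end{gathered}
\end{equation}
We shall use Young's inequality in the two forms
\begin{equation}\label{Y}
\|\mathsf a*\mathsf G\|_{L^2}\le\|\mathsf a\|_{L^1}\|\mathsf G\|_{L^2},\qquad\|\mathsf a*\mathsf G\|_{L^2}\ls\|\mathsf a\|_{L^2}\|\jb k^2\mathsf G\|_{L^2}.
\end{equation}
Write $\xi'=(k-l,\eta)$. Since $\jb\xi^{s-1}\jb\eta\ls\jb{\xi'}^s+\jb l^{s-1}\jb{\xi'}$, we obtain
\begin{equation}\label{prod}
\|\Theta_\hb[V]G\|_0\ls[V]_0\|G\|_3,\qquad\|\Theta_\hb[V]G\|_{s-1}\ls[V]_{s-1}\|G\|_s\quad(s\ge3).
\end{equation}

\begin{lemma}[Estimates for the force term]\label{tri}
For real $V$ and $s\ge5$,
\begin{align}
|\operatorname{Re}(\Theta_\hb[V]G,G)_0|&\ls[V]_3\|G\|_0^2,\label{t1}\\
|\operatorname{Re}(\Theta_\hb[V]G,G)_s|&\ls\|G\|_s\min\big\{[V]_s\|G\|_s,\ [V]_{s-1/2}\tn G_s\big\},\label{t2}\\
|(\Theta_\hb[V]G,W)_0|&\ls\|G\|_5\min\big\{[V]_0\|W\|_0,\ [V]_{-1/2}\tn W_0\big\}.\label{t3}
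\end{align}
\end{lemma}

\begin{proof}
Write $\Gamma\Theta_\hb[V]=\Theta_\hb[V]\Gamma+[\Gamma,\Theta_\hb[V]]$. The function $\omega_\hb$ is real and odd in $l$, and $\hat V(-l)=\overline{\hat V(l)}$. In the contribution of the first term, exchanging $\xi$ and $\xi'$ therefore replaces $\mu_\sigma(\xi)$ by $\frac12(\mu_\sigma(\xi)-\mu_\sigma(\xi'))$. Using \eqref{pt} for the second term, and symmetry, we get
$$|\operatorname{Re}(\Theta_\hb[V]G,G)_\sigma|\ls\iint_{\jb{\xi'}\le\jb\xi}K\,\mathsf v(l)\,\mathsf G(\xi)\mathsf G(\xi')\,dl\,d\xi,$$
where
$$K=|\eta||\mu_\sigma(\xi)-\mu_\sigma(\xi')|+\jb\xi^{2\sigma}.$$
If $\sigma=0$, then $|\na_k\mu_0|\ls\jb\eta^{-1}$, so $K\ls\jb l$. Since $\|\jb l\mathsf v\|_{L^1}\ls[V]_3$, \eqref{t1} follows from \eqref{Y}.

Let $\sigma=s$. Where $\jb\xi\le2\jb{\xi'}$, the mean value theorem gives $K\ls\jb l\jb\xi^s\jb{\xi'}^s$. This region contributes $O([V]_3\|G\|_s^2)$. Where $\jb\xi>2\jb{\xi'}$, we have $\jb\xi\le2|l|$ and $K\ls\jb\eta\jb\xi^{2s}$. Hence
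$$K\ls\jb\xi^s\cdot\jb l^s\cdot\jb{\xi'}\qquad\text{and}\qquad K\ls\frac{\jb\xi^{s+1/2}}{\jb\eta^{3/2}}\cdot\jb l^{s-1/2}\cdot\jb{\xi'}^{5/2}.$$
The second inequality in \eqref{Y} now gives the two bounds in \eqref{t2}, because $\frac52+2\le s$.

The first bound in \eqref{t3} follows from \eqref{prod}. For the second, $\jb l\ls\jb\xi\jb{\xi'}$ gives
$$\jb\eta\ls\frac{\jb\xi^{1/2}}{\jb\eta^{3/2}}\cdot\jb l^{-1/2}\cdot\jb{\xi'}^3,$$
and we apply \eqref{pt} and \eqref{Y}.
\end{proof}

\section{Uniform bounds for the nonlinear Hartree equation}\label{s4}

\subsection{Rough data: proof of Theorem \ref{A}}

\textbf{Step 1. Local theory.}
Diagonalize $\Weyl[F(0)]=\sum_j\nu_j|e_j\rangle\langle e_j|$, and put $\phi(0)=((2\pi\hb)^{3/2}\sqrt{\nu_j}\,e_j)_j$. By \eqref{hypA}, $\|\jb P^m\phi(0)\|_{L^2}\ls\sqrt\ep$. Equation \eqref{F} is then equivalent to
$$i\hb\partial_\tau\phi=\big(\tfrac12|P|^2+w^\la*|\phi|^2\big)\phi,\qquad\rho_F=|\phi|^2,$$
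for a function with values in $\ell^2$. Since $w\in L^1+L^\infty$, the nonlinearity is locally Lipschitz on $H^m(\R^3;\ell^2)$. So there is a unique local solution, which continues as long as its $H^m$ norm is bounded.

Put $A=e^{-iS/\hb}\phi$. Then $i\hb\partial_\tau A=HA$ and $\rho_F=|A|^2$. Let
$$E(\tau)=\sum_{|\alpha|\le m}\|P^\alpha A\|_{L^2},$$
and choose $C_0\ge1$ with $E(0)\le\frac14C_0\sqrt\ep$. Let $[0,T)\subset[0,1)$ be the maximal interval on which $\phi$ and $S$ exist and $E\le C_0\sqrt\ep$. In Steps 2 and 3 constants may depend on $C_0$.

\textbf{Step 2. Bounds for the density.}
By unitarity, $0\le\tg\le\ep$. For a bounded compactly supported $\varphi$, the function $|\varphi(P)A|^2$ is the density of $\varphi(P)\tg\varphi(P)^*\le\ep|\varphi(P)|^2$. It is therefore at most $\ep\int|\varphi|^2dp$. Let $\Pi_n=\mathbf 1(2^n\le\jb P<2^{n+1})$, $n\ge0$. For $|\alpha|=j\le m$ we get
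$$\|\Pi_nP^\alpha A\|_{L^\infty}\ls\sqrt\ep\,2^{n(j+3/2)},\qquad\|\Pi_nP^\alpha A\|_{L^2}\ls\sqrt\ep\,2^{n(j-m)}.$$
Interpolation bounds the $L^{\kappa/(j+2)}$ norm of this function by $C\sqrt\ep\,2^{n(\frac{j+2}\kappa-\frac12)}$. This is summable if $j<m$, and for $j=m$ we have $\kappa/(j+2)=2$. Hence
\begin{equation}\label{interp}
\|P^\alpha A\|_{L^r}\ls\sqrt\ep\qquad\text{for }|\alpha|\le m,\quad2\le r\le\frac\kappa{|\alpha|+2}.
\end{equation}
By the Leibniz rule,
\begin{equation}\label{rhoj}
\|(\hb\na)^j\rho_F\|_{L^1\cap L^{\kappa/(j+4)}}\ls\ep\qquad(0\le j\le m).
\end{equation}

Splitting the kernel at $|x|=1$ and using Young's inequality gives
$$\||x|^{\beta-3}*\varphi\|_{L^r}\ls\|\varphi\|_{L^1\cap L^{r_0}}\qquad\text{if }r\ge2,\quad0\le\frac1{r_0}-\frac1r<\frac\beta3 .$$
Similarly, $\||x|^{\beta-2}*\varphi\|_{L^\infty}\ls\|\varphi\|_{L^1\cap L^3}$. Since $6/\kappa<\beta/3$, we may take $r_0=\kappa/(j+4)$ with $r=\kappa/j$, and also with $r=\infty$ when $j\le2$. By \eqref{ker} and \eqref{rhoj}, the hypotheses of Proposition \ref{flow} hold on $[0,T)$ with $\theta\ls\ep$.

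\textbf{Step 3. Closing the bootstrap.}
For $|\alpha|\le m$, the function $\hb^{-1}[P^\alpha,H]A$ is a sum of terms
$$\big((\hb\na)^j\na u\big)P^{\alpha'}A\qquad\text{and}\qquad\big((\hb\na)^j\na V_1\big)P^{\alpha'}A,\qquad j+|\alpha'|\le m .$$
Put the first factor in $L^{\kappa/j}$ and the second in $L^{\kappa/(m-j+2)}$. By \eqref{interp} and Proposition \ref{flow}, each term is $O(\ep^{3/2}\la^\beta)$ in $L^2$. Duhamel's formula for $P^\alpha A$ then gives
$$E(\tau)\le E(0)+C\ep^{3/2}\le\tfrac12C_0\sqrt\ep$$
if $\ep_0$ is small. If $T<1$, then $\na u$ is bounded on $[0,T)$, and hence so are all derivatives of $S$. Thus $\phi$ is bounded in $H^m$, and both $\phi$ and $S$ extend past $T$. This contradicts maximality, so $T=1$.

\textbf{Step 4. Decay and scattering.}
We have $\tg(\tau)=\mathcal V(\tau,0)\tg(0)\mathcal V(\tau,0)^*$. Proposition \ref{flow} gives $\|\N\tg\N\|_{\FL^r}\ls\ep$ for $1\le r\le\infty$. In particular $\tg\le C\ep\jb P^{-4}$, so
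$$\rho_F\le C\ep\int\jb p^{-4}dp\ls\ep .$$
Together with mass conservation and \eqref{back}, this is the first bound in \eqref{decay}. The second follows from
$$\|\na w*\rho\|_{L^\infty}\ls\|\rho\|_{L^1}^{(2-a)/3}\|\rho\|_{L^\infty}^{(1+a)/3}.$$
Finally, Proposition \ref{flow} also gives
\begin{equation}\label{Hpert}
\big\|(H-\tfrac12|P|^2)\N^{-1}\big\|_{\FL^\infty}\ls\ep\la^\beta .
\end{equation}
Thus $\Weyl[\mathcal L_\hb[u,V_1]\tF]=\frac i\hb[H-\frac12|P|^2,\tg]$ has $\FL^1$ norm $O(\ep^2\hb^{-1}\la^\beta)$. The scattering statement follows from \eqref{cauchy} and \eqref{int}. \qed

\subsection{Sobolev data: proof of Theorem \ref{B}}
Here $1<a\le3$, $\beta=2-a$ and $\tF=F$. Write $V_G=w^\la*\rho_G$, so that $\hat V_G=c\la^\beta|k|^{a-3}\hat\rho_G$. We use Lemma \ref{dens} for $|k|\ge1$. For $|k|\le1$ we use \eqref{trace} and $|k|^{a-2}\in L^2_{\rm loc}$. For $\sigma\ge0$ this gives
\begin{equation}\label{pot}
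\begin{aligned}
[V_G]_{\sigma-1}&\ls\la^\beta\|G\|_\sigma&&(1<a\le3),\\
[V_G]_\sigma&\ls\la^\beta\|G\|_\sigma&&(1<a\le2),\\
[V_G]_{\sigma-1/2}&\ls\tn G_\sigma&&(2<a\le3).
\end{aligned}
\end{equation}

\begin{proposition}[Stability]\label{stab}
There is $c_0>0$ with the following property. Let $\hb\in[0,1]$, and let $F,F'$ be real on $[0,T)\subset[0,1)$, with $\|F\|_5\le K_0$ and $\|F'\|_5\le c_0$. Suppose that $F$ solves \eqref{F}, and that $F'$ solves \eqref{F} with right-hand side $\mathcal R$. Then
$$\sup_{[0,T)}\|F-F'\|_0\ls_{K_0}\|F(0)-F'(0)\|_0+\int_0^T\|\mathcal R\|_0\,d\tau .$$
\end{proposition}

\begin{proof}
The difference $W=F-F'$ solves
$$\partial_\tau W+p\cdot\na_qW=-\Theta_\hb[V_F]W-\Theta_\hb[V_W]F'-\mathcal R .$$
Apply Proposition \ref{smooth} with $\sigma=0$, and then \eqref{t1}, \eqref{t3} and \eqref{pot}. This gives
$$\frac d{d\tau}(W,W)_0+\tn W_0^2\le C\big(1+(K_0+c_0)\la^\beta\big)\|W\|_0^2+Cc_0\tn W_0^2+C\|\mathcal R\|_0\|W\|_0 .$$
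Choose $c_0$ with $Cc_0\le1$, and use Gronwall's lemma.
\end{proof}

\textbf{Step 1. Existence for $\hb>0$.}
By Lemma \ref{dens} and \eqref{trace}, the norm of $\jb l^{s+2}\hat V_G$ in $L^1+L^2$ is at most $C_\hb\la^\beta\|G\|_s$. By the last bound in \eqref{pt} and by \eqref{Y}, the map $(G,G')\mapsto\Theta_\hb[V_G]G'$ is bounded on $\mathcal H_\hb^s$, with a constant depending on $\hb$. Free transport is a strongly continuous group on $\mathcal H^s_\hb$. So \eqref{F} has a real local solution in $C_\tau\mathcal H^s_\hb$, which continues as long as its norm is bounded.

Proposition \ref{smooth}, \eqref{t2} and \eqref{pot} give
$$\frac d{d\tau}(F,F)_s+\tn F_s^2\le C\|F\|_s^2+C\|F\|_s\big(\la^\beta\|F\|_s^2+\tn F_s^2\big),$$
with $C$ independent of $\hb$. While $C\|F\|_s\le1$, the last term is absorbed by the left side, and Gronwall's lemma gives $\|F\|_s\ls\ep$. For small $\ep_0$, the solution therefore exists on $[0,1)$, and
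\begin{equation}\label{Fs}
\sup_{0\le\tau<1}\|F(\tau)\|_{s,\hb}\ls\ep .
\end{equation}

\textbf{Step 2. Existence for $\hb=0$.}
Let $\zeta\in C_c^\infty(\R^6)$ be real and even, with $\zeta(0)=1$. Solve \eqref{F} with $\hb=1/n$ and datum $\zeta(-i\na_z/n)F(0)$. Each derivative in a word carries a factor $1/n$, so this datum is $O(\ep)$ in $\mathcal H^s_{1/n}$. The solutions $F_n$ obey \eqref{Fs}.

Since $z=\frac12(q^++q^-,p^++p^-)$, the functions $\jb z^2F_n$ are bounded in $L_\tau^\infty H^s$. By \eqref{prod} and \eqref{pot}, $\|\partial_\tau F_n\|_{L^2}\ls1+\la^\beta$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence of $\jb z^{7/4}F_n$ converges in $C([0,1];H^{s-1})$, say to $\jb z^{7/4}F$. The densities then converge in $H^{s-1}$ and are bounded in $L^1$. Hence $\na V_{F_n}\to\na V_F$ in $L^2$ for each $\tau<1$.

Since $\omega_{1/n}\to\omega_0$ pointwise and $|\omega_{1/n}|\le|l||\eta|$, the limit $F$ solves \eqref{F} with $\hb=0$. Each word applied to $F_n$ converges in distributions to the corresponding word applied to $F$. So \eqref{Fs} holds for $F$ by weak lower semicontinuity.

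\textbf{Step 3. Conclusion.}
Uniqueness follows from Proposition \ref{stab}, with $F'$ the solution just constructed. By \eqref{Fs}, Lemma \ref{dens}, \eqref{trace} and \eqref{pot},
$$\|\rho_F\|_{L^1\cap L^\infty}\ls\ep,\qquad\|\na V_F\|_{L^\infty}\ls\ep\la^{2-a}.$$
With \eqref{back}, this gives \eqref{decay}. Finally, \eqref{prod} and \eqref{pot} give $\|\Theta_\hb[V_F]F\|_{s-1}\ls\ep^2\la^{2-a}$. The scattering estimate follows from \eqref{cauchy} and \eqref{int}. \qed

\section{Preliminaries for semi-classical analysis}\label{s5}

\begin{lemma}[Consistency and remainder estimates]\label{rem}
Let $u\in L^6$ with $\na u\in L^2$, and put $K_G=\|G\|_{9,0}+\|pG\|_{9,0}$. For $\hb\in(0,1]$,
\begin{align}
\|\mathcal L_\hb[u,V]G\|_{0,\hb}&\ls\big(\|\jb{\hb\na}^2\na u\|_{L^2}+[V]_0\big)K_G,\label{r1}\\
\|(\Theta_\hb-\Theta_0)[V]G\|_{0,\hb}&\ls\hb^2\|\na V\|_{H^8}\|G\|_{9,0},\label{r2}\\
\|(\mathcal L_\hb-\mathcal L_0)[u,V]G\|_{0,\hb}&\ls\hb^2\big(\|\na u\|_{H^8}+\|\na V\|_{H^8}\big)K_G.\label{r3}
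\end{align}
\end{lemma}

\begin{proof}
For the $\Theta_\hb$ terms in \eqref{r1}, use \eqref{prod} and \eqref{norms}. For the $\mathcal C_\hb$ terms, use the last bound in \eqref{pt} and \eqref{Y}. Here $\jb{\hb l}^2\hat u\in L^1+L^2$, with norm $O(\|\jb{\hb\na}^2\na u\|_{L^2})$, because $|l|^{-1}\in L^2_{\rm loc}$.

For the other two bounds, \eqref{norms} allows us to estimate the norm $\|\cdot\|_{4,0}$ instead. On the Fourier side, this means applying $\jb\xi^4\partial_\xi^\alpha$ with $|\alpha|\le4$. Derivatives in $k$ fall on $\hat G$. For derivatives in $\eta$, Taylor's formula gives
$$|\partial_\eta^\alpha(\omega_\hb-\omega_0)|\ls\hb^2|l|^3\jb l\jb\eta^3,\qquad\big|\partial_\eta^\alpha\big(\cos\tfrac{\hb l\cdot\eta}2-1\big)\big|\ls\hb^2|l|^2\jb l^2\jb\eta^2 .$$
Use $\jb\xi^4\ls\jb l^4\jb{\xi'}^4$ and the second inequality in \eqref{Y}. The first symbol bound gives \eqref{r2}. The second gives
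$$\|(\mathcal C_\hb-\mathcal C_0)[V]G\|_{0,\hb}\ls\hb^2\|\na V\|_{H^7}\|G\|_{8,0}.$$
Applying these two estimates to each term of $\mathcal L_\hb$ proves \eqref{r3}.
\end{proof}

\section{Semi-classical limit of scattering states: proof of Theorem \ref{C}}\label{s6}

Superscripts $\hb$ and $0$ distinguish quantum and classical quantities. It suffices to prove that the classical solution scatters, that \eqref{lim3} holds in case (A), and that
\begin{equation}\label{goal}
\sup_{0\le\tau<1}\|\tF^\hb(\tau)-\tF^0(\tau)\|_{0,\hb}\ls\mathfrak e .
\end{equation}
Indeed, \eqref{goal} gives \eqref{lim1} for finite times, and then for the scattering states by weak lower semicontinuity. It gives \eqref{lim2} by Lemma \ref{dens}, \eqref{trace} and \eqref{back}.

\subsection{The short-range case (B)}
Apply Theorem \ref{B} to $f_0^\hb$ with $s=5$, and to $f_0$ with $s=9$. Both solutions scatter, and by \eqref{norms},
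$$\|F^\hb\|_{5,\hb}+\|F^0\|_{5,\hb}+\|F^0\|_{9,0}\ls\ep .$$
The function $F^0$ solves the quantum equation \eqref{F} with right-hand side $\mathcal R=(\Theta_\hb-\Theta_0)[V^0]F^0$. By \eqref{r2} and \eqref{pot}, $\|\mathcal R\|_{0,\hb}\ls\ep^2\hb^2\la^\beta$. Proposition \ref{stab} gives \eqref{goal}.

\subsection{Construction of the classical solution in case (A)}
From now on $0<a<2$, and constants may depend on $R$.

\begin{proposition}\label{cl}
Under assumption {\rm(A)}, the Vlasov solution and its phase are global. The function $\tF^0(\tau)$ is supported in a fixed ball, and
$$\|\tF^0\|_{H^9}\ls\ep,\qquad\|\na u^0\|_{H^9}+\|\na V_1^0\|_{H^9}\ls\ep\la^\beta .$$
Moreover, $g^0(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
We drop the superscript. Since $\na w\in L^1+L^\infty$, there is no loss of derivatives. The standard iteration gives a unique local compactly supported $H^9$ solution, which continues while its norm and support stay bounded. Initially $\tF$ is supported in $\{|z|\le2R\}$. Put $R'=3(2R+1)$.

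Suppose that on $[0,T)$ the phase exists, $\tF$ is supported in $\{|z|\le2R'\}$, and $\|\tF\|_{H^9}\le C_0\ep$. Then $\|\rho_F\|_{H^9\cap L^1}\ls C_0\ep$. The last line of \eqref{ker} gives
$$\|\na V_1\|_{H^9}\ls C_0\ep\la^\beta,\qquad\|\na^2V_2\|_{H^9}\ls C_0\ep\la^{1+\beta}.$$
The usual energy estimate for \eqref{S} reads
$$\frac d{d\tau}\|\na u\|_{H^9}\ls\|\na u\|_{H^9}^2+\|\na^2V_2\|_{H^9}.$$
As in Proposition \ref{flow}, we get $\|\na u\|_{H^9}\ls C_0\ep\la^\beta$ if $C_0\ep$ is small. The same bound holds for $\|u\|_{L^\infty}$, since $u\in L^6$.

By \eqref{tF}, $\tF$ is transported by the divergence-free field
$$\big(p+u,\ -\na_q(u\cdot p+V_1)\big).$$
This field differs from $(p,0)$ by $O(C_0\ep\la^\beta)$ in $H^9(\{|z|\le3R'\})$. For $C_0\ep$ small, the support therefore stays in $\{|z|\le R'\}$, and
$$\frac d{d\tau}\|\tF\|_{H^9}\le C(1+C_0\ep\la^\beta)\|\tF\|_{H^9}.$$
Choosing $C_0$ large and then $\ep_0$ small improves both assumptions. So they hold on $[0,1)$. Finally, $\|\mathcal L_0[u,V_1]\tF\|_{L^2}\ls\ep^2\la^\beta$, and \eqref{cauchy} gives the convergence of the profile.
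\end{proof}

\subsection{Correspondence of the scattering states in case (A)}
Set
$$W=\tF^\hb-\tF^0,\qquad v=u^\hb-u^0,\qquad D(\tau)=\sup_{[0,\tau]}\|W\|_{0,\hb}.$$
By Theorem \ref{A} and Proposition \ref{cl}, $D$ is bounded. The last line of \eqref{ker}, Lemma \ref{dens} and \eqref{trace} give
\begin{equation}\label{dV}
[V_1^\hb-V_1^0]_0\ls\la^\beta D,\qquad\|\jb{\hb\na}^2\na^2(V_2^\hb-V^0_2)\|_{L^2}\ls\la^{1+\beta}D .
\end{equation}

\textbf{Step 1. The phases.}
By \eqref{S},
$$\partial_\tau v+u^\hb\cdot\na v+v\cdot\na u^0=-\na(V_2^\hb-V_2^0),\qquad v(0)=0 .$$
Let $d=\sum_{j\le2}\|(\hb\na)^j\na v\|_{L^2}$, and apply $(\hb\na)^j\na$ to this equation. The commutator with $u^\hb\cdot\na$ is a sum of terms $(\hb\na)^i\na u^\hb\,(\hb\na)^{j-i}\na v$. By Proposition \ref{flow}, each is $O(\ep\la^\beta d)$ in $L^2$.

The derivatives of $v\cdot\na u^0$ obey the same bound, by Proposition \ref{cl}. When no derivative falls on $v$, we use $\|v\|_{L^6}\ls d$ and $\na^{j+2}u^0\in L^3$. With \eqref{dV}, this gives $d'\ls\la^\beta d+\la^{1+\beta}D$. By Gronwall's lemma and \eqref{int},
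\begin{equation}\label{du}
\|\jb{\hb\na}^2\na v\|_{L^2}\ls\la^\beta D .
\end{equation}

\textbf{Step 2. The profiles.}
By \eqref{tF},
$$\partial_\tau W+p\cdot\na_qW+\mathcal L_\hb[u^\hb,V_1^\hb]W=-\mathcal R,$$
where
$$\mathcal R=\mathcal L_\hb[v,V_1^\hb-V_1^0]\tF^0+(\mathcal L_\hb-\mathcal L_0)[u^0,V_1^0]\tF^0 .$$
Lemma \ref{rem}, Proposition \ref{cl}, \eqref{dV} and \eqref{du} give
$$\|\mathcal R\|_{0,\hb}\ls\la^\beta(\ep D+\ep^2\hb^2).$$
The homogeneous equation is solved by conjugating $\Weyl[W]$ with $\mathcal V(\tau,\tau')$. By \eqref{norms} and Proposition \ref{flow}, this operation is uniformly bounded on $\mathcal H_\hb^0$. Duhamel's formula yields
$$D(\tau)\ls\|f_0^\hb-f_0\|_{0,\hb}+\int_0^\tau\la^\beta(\ep D+\ep^2\hb^2)\,d\tau'.$$
Since $\la^\beta$ is integrable on $[0,1)$, Gronwall's lemma proves \eqref{goal}.

\textbf{Step 3. Uniform scattering.}
Write
$$\mathcal L_\hb[u^\hb,V_1^\hb]\tF^\hb=\mathcal L_\hb[u^\hb,V_1^\hb]W+\mathcal R+\mathcal L_0[u^0,V_1^0]\tF^0 .$$
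By \eqref{Hpert} and \eqref{goal}, the first term is $O(\ep\la^\beta\mathfrak e/\hb)$ in $L^2$. The second is $O(\ep\la^\beta\mathfrak e+\ep^2\hb^2\la^\beta)$, and the third is $O(\ep^2\la^\beta)$. Now \eqref{cauchy} and \eqref{int} give \eqref{lim3}. This completes the proof of Theorem \ref{C}. \qed

\end{document}
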